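\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand\bG{{\mathbb G}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cI{{\mathcal I}}
\newcommand\cO{{\mathcal O}}
\newcommand\cU{{\mathcal U}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand\id{{\rm id}}
\newcommand\red{{\rm red}}
\newcommand\GL{{\rm GL}}
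\newcommand\Gmod{\Gamma\text{-}{\rm mod}}

\numberwithin{equation}{subsection}

\title[Homological dimension of isogeny categories]
{A short proof of Brion's theorem on the\\
homological dimension of isogeny categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Brion expressed the homological dimension of several isogeny categories
of commutative algebraic groups through the Galois cohomology of the
ground field. We give a short proof of his formulas, based on long exact
sequences of extension groups and on classical structure theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p \geq 0$, and $\cC$ the abelian
category of commutative $k$-group schemes of finite type. Serre and Oort
computed the homological dimension $\hd(\cC)$ for algebraically closed
$k$ (see \cite{Se60, Oo66}). Milne extended their results to perfect
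fields in \cite{Mi70}; there the answer involves the cohomological
dimensions $\cd_\ell(k)$ at the various primes $\ell$.

The same question arises for the \emph{isogeny categories} $\cC/\cB$,
where $\cB$ is a Serre subcategory of the category $\cF$ of finite group
schemes. One choice for $\cB$ is the category $\cI$ of infinitesimal
groups, which leads to the quasi-algebraic groups of \cite{Se60}. Two
more come with any set $S$ of primes: the category $\cF_S$ of finite
groups killed by a product of primes in $S$, and its subcategory $\cE_S$
of \'etale groups. Brion proved that $\hd(\cC/\cF) = 1$ in \cite{Br17a},
and by another method in \cite{Br16}. He then obtained the following
general statement in \cite{Br17b}.

\begin{thm}[Brion]
Given a set $S$ of primes, let $\cd_{S'}(k)$ be the supremum of the
$\cd_\ell(k)$ for $\ell \notin S$, understood as $0$ if there is no such
prime. Write $\cd(k)$ for the supremum over all primes. Then:
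\begin{enumerate}
\item[{\rm (i)}] $\hd(\cC/\cF_S) = \cd_{S'}(k) + 1$ whenever $p = 0$ or
$p \in S$.
\item[{\rm (ii)}] $\hd(\cC/\cE_S) = \max(2, \cd_{S'}(k) + 1)$ whenever
$p > 0$ and $k$ is perfect.
\item[{\rm (iii)}] $\hd(\cC/\cI) = \max(2, \cd(k) + 1)$ whenever $p > 0$.
\end{enumerate}
\end{thm}

The only proof known to us is the original one. It first develops the
homological algebra of pro-artinian categories and their quotients, a
theory pursued in \cite{Br20}, and then describes the torsion subcategory
of each isogeny category in turn. It also relies on the equality
$\hd(\cC/\cF) = 1$, a general lifting theorem for finite quotients,
Dieudonn\'e theory, and a spectral sequence.

The proof below needs none of these, and treats the three cases together.
Let $\cC_\ell \subset \cC$ consist of the groups killed by a power of
$\ell$. The main observation is that the functor $\cC_\ell \to \cC/\cB$
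satisfies a simple condition on epimorphisms, so that it cannot raise
projective dimensions. Thus the upper bound requires no description of
$\cC/\cB$: the computations take place in $\cC_\ell$, which does not
depend on $\cB$. For the lower bound $2$ in (ii) and (iii), we do not
compute any extension group. We note instead that if $\hd(\cC/\cB)$ were
at most $1$, then every isogeny of $\bG_a$ would divide the Frobenius
endomorphism. Finally, imperfect fields cause no difficulty, since the
Frobenius twist is isomorphic to the identity functor of $\cC/\cI$.

Several ideas are borrowed. The separation of torsion and divisible
groups in Proposition \ref{prop:upper} is that of
\cite[Thm.~2.22]{Br17b}, which follows a suggestion in
\cite[II.15.2]{Oo66}. Lemma \ref{lem:torsion} rests on the observation of
\cite{Br17a} that, up to isogeny, tori are projective and abelian
varieties are injective. Lemmas \ref{lem:cover}, \ref{lem:galois},
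\ref{lem:witt} and \ref{lem:lift} are known; we indicate their sources
and include their short proofs.

Section \ref{sec:prel} contains two homological lemmas. In Section
\ref{sec:iso}, we prove the theorem for perfect fields and then remove
that assumption.

\section{Preliminaries on extension groups}
\label{sec:prel}

\subsection{Covering functors}

Extension groups in abelian categories are taken in the sense of Yoneda.
We use their long exact sequences, and the following consequence of their
definition: for $n \geq 1$, each class in $\Ext^n(X,Y)$ is killed by some
epimorphism onto $X$, and by some monomorphism out of $Y$. We write
$\pd(X) \leq d$ if $\Ext^n(X,-) = 0$ for all $n > d$. The homological
dimension is the supremum of these projective dimensions.

\begin{definition}
An exact functor $\Phi : \cX \to \cY$ between abelian categories is
\emph{covering} if, for every $X \in \cX$ and every epimorphism
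$f : Z \to \Phi X$ in $\cY$, there is an epimorphism $X' \to X$ in $\cX$
such that $\Phi X' \to \Phi X$ factors through $f$.
\end{definition}

This condition and its effect on extension groups are studied by
Positselski in \cite[Sec.~0]{Po14}; for subcategories, see also
\cite[Thm.~13.2.8]{KS06}.

\begin{lemma}\label{lem:cover}
Let $\Phi : \cX \to \cY$ be a covering functor.
\begin{enumerate}
\item[{\rm (i)}] Every $\xi \in \Ext^n_\cY(\Phi X, Y)$ has the form
$u_* \Phi(\eta)$, where $\eta \in \Ext^n_\cX(X,Y')$ and
$u : \Phi Y' \to Y$ for some $Y' \in \cX$. In particular,
$\pd(\Phi X) \leq \pd(X)$.
\item[{\rm (ii)}] If $\Phi$ is fully faithful, then it is bijective on
all extension groups.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $n = 0$, take $\eta = \id_X$ and $u = \xi$. For $n \geq 1$, there
is an epimorphism $X' \to X$ whose image under $\Phi$ kills $\xi$. If $K$
is its kernel, then $\xi = \partial \xi'$ with
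$\xi' \in \Ext^{n-1}_\cY(\Phi K, Y)$. By induction,
$\xi' = u_* \Phi(\eta')$; take $\eta = \partial \eta'$.

(ii) Surjectivity follows from (i). We prove injectivity by induction on
the degree. Let $\eta \in \Ext^n_\cX(X,Y)$ with $n \geq 1$ and
$\Phi(\eta) = 0$. Write $\eta = \partial \eta'$ for an exact sequence
$0 \to K \to X' \to X \to 0$. As $\partial \Phi(\eta') = 0$, the class
$\Phi(\eta')$ extends to $\Phi X'$. By surjectivity, the extension is
$\Phi(\zeta)$ for some $\zeta \in \Ext^{n-1}_\cX(X',Y)$. By induction,
$\eta' = \zeta|_K$, and hence $\eta = 0$.
\end{proof}

\subsection{Finite Galois modules}

Let $\Gamma$ be a profinite group; all $\Gamma$-modules will be discrete.
Denote by $\Gmod_\ell$ the category of $\Gamma$-modules whose order is a
power of the prime $\ell$. Then $\cd_\ell(\Gamma)$ is the supremum of the
$n$ such that $H^n(\Gamma,Y) \neq 0$ for some $Y \in \Gmod_\ell$ (see
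\cite[I.3.1]{Se97}). The next statement is \cite[Lem.~3.10]{Br17b}, and
goes back to \cite{Bru66} and \cite{Mi70}.

\begin{lemma}\label{lem:galois}
$\hd(\Gmod_\ell) = \cd_\ell(\Gamma) + 1$.
\end{lemma}

\begin{proof}
The inclusion of the finitely generated $\Gamma$-modules in all
$\Gamma$-modules is covering, as one sees by lifting generators. The
inclusion of $\Gmod_\ell$ in the finitely generated modules satisfies the
dual condition, since a finite $\ell$-subgroup of such a module $M$
injects into $M/\ell^r M$ for large $r$. By Lemma \ref{lem:cover} (ii)
and its dual, we may therefore compute extension groups in the category
of all $\Gamma$-modules.

Let $L$ be a lattice, that is, a $\Gamma$-module which is free of finite
rank over $\bZ$. The functor $\Hom_\bZ(L,-)$ is exact, and preserves
injectives because its left adjoint $L \otimes -$ is exact. Thus
\[ \Ext^n_\Gamma(L,Y) = H^n(\Gamma, \Hom_\bZ(L,Y)), \]
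which vanishes for $Y \in \Gmod_\ell$ and $n > \cd_\ell(\Gamma)$. Every
finite module is the quotient of a lattice by a sublattice, so
$\hd(\Gmod_\ell) \leq \cd_\ell(\Gamma) + 1$. Conversely, if $\ell^r$
kills $Y$, then the exact sequence
$0 \to \bZ \to \bZ \to \bZ/\ell^r\bZ \to 0$ embeds $H^n(\Gamma,Y)$ in
$\Ext^{n+1}_\Gamma(\bZ/\ell^r\bZ, Y)$.
\end{proof}

\section{Extension groups in isogeny categories}
\label{sec:iso}

\subsection{Primary torsion groups}

Until Subsection \ref{subsec:imperfect}, \emph{the field $k$ is perfect},
with absolute Galois group $\Gamma$. Objects of $\cC$ are simply called
groups, and $G[m]$ is the kernel of the multiplication by $m$ in $G$. We
call $G$ \emph{torsion} if $mG = 0$ for some $m \geq 1$, and
\emph{divisible} if $mG = G$ for all $m \geq 1$. We use the following
classical facts.

\begin{enumerate}
\item[(a)] $G^0_\red$ is a smooth connected subgroup of $G$ with finite
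quotient. It is an extension of an abelian variety by a smooth connected
affine group (Chevalley's theorem, see \cite[Chap.~8]{Mi17}).

\item[(b)] Every affine group is a product $M \times U$, with $M$ of
multiplicative type and $U$ unipotent. There are no non-zero morphisms,
in either direction, between groups of these two types. Characters give
an anti-equivalence from groups of multiplicative type to finitely
generated $\Gamma$-modules. If $M \times U$ is smooth and connected, then
$M$ is a torus and $U$ is an iterated extension of copies of $\bG_a$. The
category $\cU$ of unipotent groups is that of finite-dimensional
$k$-vector spaces if $p = 0$, and lies in $\cC_p$ if $p > 0$ (see
\cite[Chap.~IV]{DG70}).

\item[(c)] Tori and abelian varieties are divisible. An epimorphism of
abelian varieties restricts to an isogeny on some abelian subvariety
(Poincar\'e's theorem, see \cite[\S\S 8, 12]{Mi86}).

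\item[(d)] Over any field of characteristic $p > 0$, the iterated
Frobenius morphism $F^r : G \to G^{(p^r)}$ is natural in $G$ and has
infinitesimal kernel and cokernel. Its image is smooth for large $r$ (see
\cite[VIIA, \S\S 4, 8]{SGA3}).
\end{enumerate}

So every group has a finite filtration whose quotients are finite groups,
copies of $\bG_a$, tori or abelian varieties. Each of these
\emph{elementary} groups is torsion or divisible.

If $\ell \neq p$, then every object of $\cC_\ell$ has zero Lie algebra,
and hence is finite and \'etale. If $p > 0$, then every object of $\cC_p$
is affine, by (a) and (c). This gives equivalences
\begin{equation}\label{eqn:primary}
\cC_\ell \cong \Gmod_\ell \quad (\ell \neq p), \qquad
\cC_p \cong (\Gmod_p)^{\rm op} \times \cU.
\end{equation}

For $p > 0$, we handle $\cU$ by the Witt vector method of
\cite[VII, \S 2]{Se59} and \cite[V.1]{DG70}. Let $W_n$ be the group of
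Witt vectors of length $n$, so that $W_1 = \bG_a$. Let $w_n$ be the class
of the extension
\[ 0 \longrightarrow W_n \stackrel{V}{\longrightarrow} W_{n+1}
\stackrel{\rho}{\longrightarrow} \bG_a \longrightarrow 0, \]
where $V$ is the shift and $\rho$ the first coordinate. The class $w_1$
is given by the cocycle $\omega = (x^p + y^p - (x+y)^p)/p$. Lazard's
lemma on symmetric cocycles states that every class in
$\Ext^1_\cU(\bG_a,\bG_a)$ is given by a $k$-linear combination of the
$\omega^{p^i}$, $i \geq 0$ (see \cite[II.3.4.6]{DG70}). Since
$c\,\omega^{p^i}$ is the pull-back of $\omega$ under
$x \mapsto c^{1/p} x^{p^i}$, we get
\begin{equation}\label{eqn:lazard}
\Ext^1_\cU(\bG_a,\bG_a) = \{ f^* w_1 \mid f \in \End_\cC(\bG_a) \}.
\end{equation}

\begin{lemma}\label{lem:witt}
Let $p > 0$. Then $\hd(\cC_p) \leq 2$. Moreover,
$\Ext^i_{\cC_p}(-,U) = 0$ if $i \geq 2$ and $U$ is smooth, connected and
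unipotent.
\end{lemma}

\begin{proof}
We have $\cd_p(k) \leq 1$ by \cite[II.2.2]{Se97}. In view of
(\ref{eqn:primary}) and Lemma \ref{lem:galois}, it suffices to prove both
assertions in $\cU$.

Every $Y \in \cU$ embeds in a smooth connected unipotent group. Indeed,
embed $Y$ in some $\GL_r$. The commutative algebra $\cO(Y)^*$ then acts
on $k^r$, and $Y$ lies in the unit group of its image in the matrix
algebra. This unit group is affine, and open in an affine space; we take
its unipotent factor. Since quotients of smooth connected groups are
smooth and connected, the first assertion follows from the second.

We claim that $V_* = 0$ on $\Ext^1(\bG_a,W_n)$. Given $\xi$ in this
group, write $\rho_* \xi = f^* w_1$ by (\ref{eqn:lazard}). As
$\rho_* w_n = w_1$, the class $\xi - f^* w_n$ lies in $\Ker(\rho_*)$.
This kernel is zero for $n = 1$; for $n > 1$ it equals
$V_* \Ext^1(\bG_a,W_{n-1})$, which is zero by induction. Thus
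$V_* \xi = f^* V_* w_n = 0$, as claimed.

Set $E^i(X) := \varinjlim_n \Ext^i(X,W_n)$, with transition maps $V_*$.
By the claim, $E^1$ vanishes on $\bG_a$, and hence on all smooth
connected unipotent groups. Now let $X \in \cU$, $i \geq 1$ and
$\xi \in \Ext^i(X,W_n)$. Some embedding $W_n \subset U$ kills $\xi$, and
we may take $U$ smooth and connected. Since $E^1(U/W_n) = 0$, the map
$V^r : W_n \to W_{n+r}$ extends to $U$ for large $r$, and so kills $\xi$.
Therefore $E^i = 0$ for all $i \geq 1$.

The truncation sequences $0 \to \bG_a \to W_{n+1} \to W_n \to 0$ form a
direct system under $(\id, V, V)$. In the limit, they give exact
sequences
\[ E^{i-1}(X) \longrightarrow \Ext^i(X,\bG_a) \longrightarrow E^i(X). \]
So $\Ext^i(X,\bG_a) = 0$ for $i \geq 2$, and we conclude by (b).
\end{proof}

\subsection{The upper bound}

From now on, $\cA = \cC/\cB$ is one of the three categories in the
theorem, and $S := \emptyset$ in case (iii). Thus a non-zero \'etale
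$\ell$-group lies in $\cB$ exactly when $\ell \in S$, and $\cB$ contains
either all infinitesimal groups or only the zero one. Set $e := 1$ in
case (i) and $e := 2$ in cases (ii) and (iii). We must show that
$\hd(\cA)$ equals
\[ d := \max(e, \cd_{S'}(k) + 1). \]

The category $\cA$ has the same objects as $\cC$, the functor
$\cC \to \cA$ is exact with kernel $\cB$, and
\begin{equation}\label{eqn:hom}
\Hom_\cA(Z,X) = \varinjlim \Hom_\cC(Z',X/N),
\end{equation}
where $Z/Z'$ and $N$ range over $\cB$ (see \cite[III.1]{Ga62}). In
particular, any morphism $Z \to X$ in $\cA$ comes from $\cC$ once $Z$ is
replaced with a suitable isomorphic object of $\cA$, namely
$Z' \times_{X/N} X$.

The next lemma is an easy special case of the lifting property of
\cite{Br17b}.

\begin{lemma}\label{lem:lift}
If $X' \subset X \in \cC_\ell$ and $X/X' \in \cB$, then $X = X' + N$ for
some subgroup $N \in \cB$.
\end{lemma}

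\begin{proof}
If $X/X'$ has a non-zero $\bar{k}$-point, then $\ell \in S$. In this
case, lift its finitely many points to the torsion group $X(\bar{k})$.
The lifts and their Galois conjugates generate a finite \'etale subgroup
$N_1 \in \cB$ of $X$. Otherwise, set $N_1 := 0$.

If $X/X'$ is not reduced, then $p > 0$ and $\cI \subset \cB$, so (d)
gives $N_2 \in \cB$ with $X/N_2$ smooth. Otherwise, set $N_2 := 0$. The
group $X/(X' + N_1 + N_2)$ is reduced and has a single $\bar{k}$-point,
so it is zero.
\end{proof}

\begin{lemma}\label{lem:key}
The functor $\Phi : \cC_\ell \to \cA$ is covering for every prime $\ell$.
\end{lemma}

\begin{proof}
Let $f : Z \to X$ be an epimorphism in $\cA$, with $X \in \cC_\ell$. We
may assume that $f$ comes from $\cC$. Its cokernel is then in $\cB$, so
$X = f(Z) + N$ with $N \in \cB$ by Lemma \ref{lem:lift}. As descending
chains of subgroups are stationary, there is a power $m$ of $\ell$ such
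that $mX = 0$ and $mZ = m^2 Z$. Then $Z = Z[m] + mZ$ and $f(mZ) = 0$.
Hence $Z[m] \times N \to X$ is an epimorphism in $\cC_\ell$. It factors
through $f$ in $\cA$, where $N$ is zero.
\end{proof}

\begin{lemma}\label{lem:pd}
Every torsion group $X$ satisfies $\pd_\cA(X) \leq d$.
\end{lemma}

\begin{proof}
We may assume that $X \in \cC_\ell$. By Lemmas \ref{lem:cover} and
\ref{lem:key}, we have $\pd_\cA(X) \leq \hd(\cC_\ell)$. If $\ell \neq p$,
then either $\ell \in S$ and $X$ is zero in $\cA$, or $\ell \notin S$ and
$\hd(\cC_\ell) = \cd_\ell(k) + 1 \leq d$. If $\ell = p$ and $e = 2$, then
Lemma \ref{lem:witt} applies.

There remains case (i) with $\ell = p$, where $\cB$ contains all finite
groups in $\cC_p$. Let $n \geq 2$, and write a given class in
$\Ext^n_\cA(X,Y)$ as $u_* \Phi(\eta)$ with
$\eta \in \Ext^n_{\cC_p}(X,Y')$. Applying Lemma \ref{lem:lift} to
$(Y')^0_\red \subset Y'$, we find $N \in \cB$ such that $Y'/N$ is smooth
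and connected, hence unipotent. By Lemma \ref{lem:witt}, the map
$Y' \to Y'/N$ kills $\eta$. This map is invertible in $\cA$, so
$\Phi(\eta) = 0$.
\end{proof}

\begin{lemma}\label{lem:torsion}
A class $\xi \in \Ext^n_\cA(X,Y)$ has finite order if $n \geq 1$ and $X$
is affine, or if $n \geq 2$ and $X$ is arbitrary.
\end{lemma}

\begin{proof}
By the long exact sequences, we may assume that $X$ is elementary. The
assertion is clear if $X$ is torsion. So let $X$ be a torus, an abelian
variety, or $\bG_a$ with $p = 0$. Choose a morphism $f : Z \to X$ of
$\cC$, with finite cokernel, such that $f^* \xi = 0$. Replacing $Z$ with
$Z^0_\red$, we may assume that $Z$ is an extension of an abelian variety
by $L = T \times U$, where $T$ is a torus and $U$ is smooth, connected
and unipotent. As $X$ is smooth and connected, $f$ is an epimorphism in
$\cC$.

If $X$ is affine, then $X/f(L)$ is an affine abelian variety, so
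$f(L) = X$. By (b), $f$ restricts to an epimorphism of tori $T \to X$, or
of vector spaces $U \to X$. Hence there exist $s : X \to Z$ and
$m \geq 1$ such that $fs = m \, \id_X$; for tori, this is Maschke's
theorem applied to the character groups. Then $m \xi = s^* f^* \xi = 0$.
This settles the affine case.

If $X$ is an abelian variety, then $f(L) = 0$. By (c), we may shrink $Z$
so that $Z/L \to X$ is an isogeny. Then $\Ker(f)$ is affine and $\xi$
comes from $\Ext^{n-1}_\cA(\Ker(f),Y)$, so the affine case applies.
\end{proof}

\begin{proposition}\label{prop:upper}
$\hd(\cA) \leq d$.
\end{proposition}

\begin{proof}
Let $n > d$, so that $n \geq 2$. First let $Y$ be killed by some
$m \geq 1$. If $X$ is torsion, then $\Ext^n_\cA(X,Y) = 0$ by Lemma
\ref{lem:pd}. The same holds if $X$ is divisible, in view of the exact
sequence
\[ \Ext^n_\cA(X,Y) \stackrel{m = 0}{\longrightarrow} \Ext^n_\cA(X,Y)
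\longrightarrow \Ext^n_\cA(X[m],Y) = 0. \]
Filtering $X$, we get $\Ext^n_\cA(-,Y) = 0$ for all torsion groups $Y$.

Next let $Y$ be divisible. For all $X$ and all $m \geq 1$, the sequence
\[ 0 = \Ext^n_\cA(X,Y[m]) \longrightarrow \Ext^n_\cA(X,Y)
\stackrel{m}{\longrightarrow} \Ext^n_\cA(X,Y) \]
is exact. So $\Ext^n_\cA(X,Y)$ is torsion-free, and hence zero by Lemma
\ref{lem:torsion}. We conclude by filtering an arbitrary $Y$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
$\hd(\cA) \geq d$.
\end{proposition}

\begin{proof}
Let $\ell \notin S$. If $\ell \neq p$, then no non-zero object of
$\cC_\ell$ lies in $\cB$, so $\cC_\ell \to \cA$ is fully faithful by
(\ref{eqn:hom}). Lemmas \ref{lem:cover}, \ref{lem:galois} and
\ref{lem:key} give $\hd(\cA) \geq \cd_\ell(k) + 1$. If $\ell = p$, then
we are not in case (i), and $\cd_p(k) + 1 \leq 2 = e$. It remains to show
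that $\hd(\cA) \geq e$.

Suppose that $p = 0$, and let $E$ be an elliptic curve over $k$. Its
universal vector extension $0 \to \bG_a \to Z \to E \to 0$ does not split
in $\cC$ (see \cite[Chap.~I]{MM74}). The groups $Z$ and $\bG_a$ have no
non-zero finite quotient, and $\bG_a$ has no non-zero finite subgroup. By
(\ref{eqn:hom}), a retraction $Z \to \bG_a$ in $\cA$ would be one in
$\cC$. Thus $\hd(\cA) \geq 1 = e$.

Suppose that $p > 0$. Given $\xi \in \Ext^1_\cA(\bG_a,\bG_a)$ with middle
term $Z$, the multiplication by $p$ in $Z$ factors uniquely as
\[ Z \twoheadrightarrow \bG_a \stackrel{\pi(\xi)}{\longrightarrow}
\bG_a \hookrightarrow Z \]
(this invariant appears in \cite[VII, \S 2]{Se59}). By naturality,
$\pi(f_* \xi) = f \, \pi(\xi)$ for all $f \in \End_\cA(\bG_a)$. Also,
$\pi(w_1) = F$, because $p \cdot (x,y) = (0,x^p)$ in $W_2$. Since
$F \neq 0$ in $\cA$, the class $w_1$ is non-zero there, and
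$\hd(\cA) \geq 1$.

Finally, assume that $\hd(\cA) = 1$. A non-zero $h \in \End_\cC(\bG_a)$
is an epimorphism with finite kernel. By (\ref{eqn:hom}), every morphism
in $\cA$ from $\bG_a$ to a finite group is zero, so any such $h$ can be
cancelled on the left in $\End_\cA(\bG_a)$. As
$\Ext^2_\cA(\bG_a,\Ker(Fh)) = 0$, we have $w_1 = (Fh)_* \xi$ for some
$\xi$. Setting $g := \pi(\xi)$, we obtain
\[ F = F h g. \]
Cancelling $F$ gives $hg = \id$. Then $hgh = h$, and cancelling $h$ gives
$gh = \id$. So $\Ker(h) \in \cB$. Taking $h = F$ and $h = F - \id$, we
see that $\cB$ contains both $\alpha_p$ and $\bZ/p\bZ$. This excludes
cases (ii) and (iii), in which therefore $\hd(\cA) \geq 2$.
\end{proof}

\subsection{Imperfect fields}
\label{subsec:imperfect}

Propositions \ref{prop:upper} and \ref{prop:lower} prove the theorem when
$k$ is perfect. Otherwise $p > 0$ and we are in case (i) or (iii), so
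that $\cI \subset \cB$. The perfect closure $k'$ of $k$ has the same
absolute Galois group as $k$. Hence the following case of
\cite[Thm.~3.17]{Br17b} completes the proof.

\begin{proposition}
If $p > 0$ and $\cI \subset \cB$, then base change yields an equivalence
$\cA_k \to \cA_{k'}$.
\end{proposition}

\begin{proof}
Whether a group lies in $\cB$ is unaffected by field extensions. So base
change induces exact functors between the categories $\cA$ which kill no
non-zero object, and these are faithful.

Let $k_r := k^{1/p^r}$. The isomorphism $k_r \to k$, $x \mapsto x^{p^r}$,
identifies the functor $\cA_k \to \cA_{k_r}$ with the endofunctor
$G \mapsto G^{(p^r)}$ of $\cA_k$. By (d), $F^r$ is an isomorphism from
the identity to this endofunctor. Thus $\cA_k \to \cA_{k_r}$ is an
equivalence for all $r$.

Every finite diagram of groups over $k' = \bigcup_r k_r$ is defined over
some $k_r$. By (\ref{eqn:hom}), the same holds for the objects and
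morphisms of $\cA_{k'}$. So $\cA_k \to \cA_{k'}$ is essentially
surjective and full.
\end{proof}

\end{document}
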